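\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Toric Dynamical Systems with Infinitely Many Species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider mass-action systems with countably many species that have the structure of a spatially homogeneous Boltzmann equation. The reactions are binary collisions with bounded rates, detailed balance holds at a positive probability vector, and total mass is the only linear conservation law. We show that the Global Attractor Conjecture, recently proved for finite networks, is false for these systems, although the $H$-theorem holds and no mass is lost. Boundary steady states can attract an open set, and the positive equilibrium need not be locally attracting. Our main theorem gives, in each dimension, one explicit system whose solutions follow \emph{every} path of nonincreasing free energy in an open part of a face, forever and with any prescribed accuracy. Hence every bounded orbit of every ordinary differential equation is a projection of a trajectory of a toric system, up to a change of time and an error that tends to zero. In contrast, we prove that the conjecture holds for finitely many species and infinitely many reactions.
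\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Closed physical and chemical systems are expected to relax to equilibrium. The classical explanation is Boltzmann's $H$-theorem: the free energy decreases as long as some elementary process is out of balance. This argument leaves a gap, because a process also stops when the substances that take part in it disappear.

In reaction network theory the gap has a long history. Horn and Jackson \cite{HJ} proved an $H$-theorem for \emph{complex balanced} mass-action systems, now also called \emph{toric dynamical systems} \cite{CDSS}. They deduced that each stoichiometric compatibility class contains exactly one positive steady state, and that it is locally asymptotically stable. Horn \cite{Horn} conjectured that it attracts all positive solutions in its class. This \emph{Global Attractor Conjecture} was proved for a single linkage class by Anderson \cite{And}, and in further cases in \cite{CNP,GMS}. Craciun gave a general argument based on toric differential inclusions \cite{Cra}. In 2026 the conjecture was also obtained from a formally verified persistence theorem of OpenAI \cite{OAI}; see \cite{LNWH} as well.

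It is natural to ask how far these conclusions reach. Brustenga i Moncus\'i, Craciun and Sorea \cite{BCS} observed that they hold for all \emph{disguised toric} systems, whose equations are generated by some complex balanced network. They showed that such systems can fill a set of positive measure in parameter space even when the toric locus is empty; see \cite{BCHJR} for later work. All these results concern finite networks. However, the models of kinetic theory and polymer chemistry usually have infinitely many species. Reaction network methods have been applied to finite discretizations of such models \cite{CT}, and abstract Boltzmann equations have been studied on finite state spaces \cite{RSW,CS}.

For particular infinite networks with detailed balance much is known. In the Becker--D\"oring equations \cite{BCP}, and in more general coagulation--fragmentation equations \cite{Can}, strong convergence can fail because conserved mass escapes to infinity. In those results the solution still converges weakly to an equilibrium. Oscillations have been found when detailed balance is broken \cite{PV}. We know of no earlier work that decides whether Horn's conjecture holds for infinite networks when trajectories are compact and no conserved quantity escapes.

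Our main contribution is to show that it fails, and that in general the decrease of the free energy is the only restriction that survives. We work with \emph{toric collision systems} (Definition \ref{def:collision}). These are bimolecular and detailed balanced, they have bounded rates, and mass is their only linear conservation law. For each $d\ge3$ we write down one such system $\cU_d$, together with an open part $\Omega$ of a face of its state space spanned by $d$ species. We prove that \emph{every} continuous path in $\Omega$ with nonincreasing free energy is followed forever by a positive solution, with any prescribed accuracy (Theorem \ref{th:main}). It follows that the $\omega$-limit sets in $\Omega$ are exactly the compact connected subsets of the level sets of the free energy (Theorem \ref{th:omega}). It also follows that every bounded orbit of every ordinary differential equation, for instance a chaotic orbit of the Lorenz system, is toric in disguise in an asymptotic sense (Corollary \ref{cor:any}).

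The paper is organized as follows. Sections \ref{sec:prelim} and \ref{sec:collision} contain the definitions and the part of the classical theory that remains valid.

In Section \ref{sec:ladder} we study a network with a single linkage class, which we call the ladder. Its boundary steady states attract an open set of initial data (Theorem \ref{th:ladder}). Thus Anderson's theorem does not extend to infinitely many species. In Section \ref{sec:local} we show that even the local theorem of Horn and Jackson does not extend: an arbitrarily small change of two concentrations can prevent the return to equilibrium (Theorem \ref{th:local}).

In Section \ref{sec:rings} we attach catalytic cycles to the ladder and obtain the systems $\cU_d$. The main theorem and its consequences are proved in Section \ref{sec:main}.

Section \ref{sec:finite} shows that these phenomena are caused by the number of species. Whenever convergence fails in a toric collision system, infinitely many species fail to persist. Moreover, the Global Attractor Conjecture holds for finitely many species and infinitely many reactions of unbounded order (Theorem \ref{th:finite}). This last section adapts the method of \cite{OAI} and quotes one lemma from there. The proofs in the other sections do not use that work.

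\section{Preliminaries}\label{sec:prelim}

Let $I$ be a finite or countable set of \emph{species}, and let $\N=\{0,1,2,\dots\}$. Throughout, $\|\cdot\|$ is the $\ell^1$ norm. A vector is \emph{positive} if all its coordinates are positive, and logarithms of vectors are taken coordinatewise.

\begin{definition}
A \emph{complex} is a finitely supported vector $y\in\N^I$. A \emph{reaction network} is a directed graph $G=(V,E)$ without loops whose vertices are complexes. Its edges $y\to y'$ are the \emph{reactions}, and its connected components are the \emph{linkage classes}. It is \emph{reversible} if the reverse of each reaction is a reaction, and \emph{weakly reversible} if each reaction lies on a finite directed cycle. Given rate constants $k_{y\to y'}>0$, the associated \emph{mass-action system} is
\begin{equation}\label{eq:ma}
\dot x=F(x)\coloneqq\sum_{y\to y'\in E}k_{y\to y'}\,x^y\,(y'-y),\qquad x^y=\prod_i x_i^{y_i}.
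\end{equation}
\end{definition}

\begin{definition}
Let $\pi$ be a positive vector. The system \eqref{eq:ma} is \emph{complex balanced} at $\pi$, or \emph{toric}, if
\[
\sum_{y'}k_{y\to y'}\pi^y=\sum_{y'}k_{y'\to y}\pi^{y'}\quad\text{for every }y\in V.
\]
It is \emph{detailed balanced} at $\pi$ if it is reversible and $k_{y\to y'}\pi^y=k_{y'\to y}\pi^{y'}$ for every reaction. Detailed balanced systems are toric.
\end{definition}

\begin{definition}
A species $i$ \emph{persists} along a positive solution $x$ if $\inf_{t\ge0}x_i(t)>0$. The set of limit points of $x(t)$ in $\ell^1$ as $t\to\infty$ is denoted by $\omega(x)$.
\end{definition}

\section{Toric collision systems}\label{sec:collision}

The state space is the simplex $\Delta=\{x\in\R_{\ge0}^I:\|x\|=1\}$.

\begin{definition}\label{def:collision}
A \emph{toric collision system} is a mass-action system such that:
\begin{enumerate}
\item every complex $y\in V$ has $\|y\|=2$;
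\item $\kappa\coloneqq\sup_{y}\sum_{y'}k_{y\to y'}<\infty$;
\item it is detailed balanced at a positive $\pi\in\Delta$, called the \emph{equilibrium};
\item every $\varphi\in\R^I$ with $\varphi\cdot y=\varphi\cdot y'$ for all reactions $y\to y'$ is constant.
\end{enumerate}
Its \emph{free energy} is $H(x)=\sum_i x_i\log(x_i/\pi_i)\in[0,\infty]$, for $x\in\Delta$.
\end{definition}

Condition (4) says that the reaction vectors span all finitely supported vectors with zero sum. So $\Delta$ plays the role of a single stoichiometric compatibility class. The next proposition collects standard facts.

\begin{proposition}\label{prop:basic}
Consider a toric collision system.
\begin{enumerate}
\item[(a)] Every $x(0)\in\Delta$ gives a unique solution $x\in C^1([0,\infty);\ell^1)$. It stays in $\Delta$, satisfies $x_i(t)\ge e^{-2\kappa t}x_i(0)$, and depends continuously on $x(0)$, uniformly on bounded time intervals.
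\item[(b)] Let $x(0)$ be positive with $H(x(0))<\infty$. Then $H(x(t))$ is nonincreasing, and
\begin{equation}\label{eq:pinsker}
\|x(t)-\pi\|^2\le2H(x(0)).
\end{equation}
The trajectory is relatively compact. The set $\omega(x)\subset\Delta$ is nonempty, compact and connected, it consists of steady states, and it contains no positive point other than $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $\|F(x)-F(\tilde x)\|\le4\kappa(\|x\|+\|\tilde x\|)\|x-\tilde x\|$. On $\Delta$ we have $\sum_iF_i(x)=0$ and $F_i(x)\ge-2\kappa x_i$. Hence Euler polygons with step at most $1/(2\kappa)$ stay in $\Delta$, and (a) follows.

(b) Write $\phi=k_{y\to y'}x^y$ and $\phi'=k_{y'\to y}x^{y'}$ for the two fluxes of a reversible pair. In a finite reversible subnetwork only finitely many coordinates move, and
\[
\dot H=-\sum(\phi-\phi')\log(\phi/\phi')\le-\sum\bigl(\sqrt\phi-\sqrt{\phi'}\bigr)^2,
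\]
where the sums run over its pairs. Exhaust $G$ by such subnetworks. Their vector fields converge pointwise to $F$ and have a common Lipschitz constant on $\Delta$. By Gronwall's lemma, their solutions converge to $x$. The function $H$ is lower semicontinuous, being the sum of the nonnegative terms $x_i\log(x_i/\pi_i)-x_i+\pi_i$. With Fatou's lemma this gives
\[
H(x(t))+\int_0^t\sum\bigl(\sqrt\phi-\sqrt{\phi'}\bigr)^2\le H(x(0)).
\]
Restarting at any time shows that $H$ is nonincreasing. Pinsker's inequality gives \eqref{eq:pinsker}.

If a set of species has mass $X$ under $x$ and mass $\Pi$ under $\pi$, then $X\log(X/\Pi)\le H(x)+1$ by Jensen's inequality. So the sublevel sets of $H$ have uniformly small tails and are compact. This gives the topological assertions. Each function $(\sqrt\phi-\sqrt{\phi'})^2$ is integrable and uniformly continuous in $t$, so $\phi=\phi'$ on $\omega(x)$. If $p\in\omega(x)$ is positive, condition (4) shows that $\log p-\log\pi$ is constant. Hence $p=\pi$.
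\end{proof}

\subsection{The questions}
Proposition \ref{prop:basic} puts us in the position of Horn in 1974. The Global Attractor Conjecture for toric collision systems would say that $\omega(x)=\{\pi\}$ for every positive solution of finite free energy. If it fails, we would like to know what a solution can do instead. Thermodynamics suggests the following notion, which is studied by Gorban in \cite{Gor}.

\begin{definition}
A continuous path $\gamma:[0,\infty)\to\Delta$ is \emph{admissible} if $H\circ\gamma$ is finite and nonincreasing.
\end{definition}

Every positive solution of finite free energy is admissible. Our goal is an approximate converse for one fixed system.

\section{Ladder on a half-line}\label{sec:ladder}

Let $0<q<1$ and $0<\beta,\nu\le1$. The \emph{ladder} $\cL(q,\beta,\nu)$ has species $A_1,A_2,Z_0,Z_1,\dots$, with concentrations $a_1,a_2,z_0,z_1,\dots$, and reactions
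\begin{align}
Z_j+A_1&\xrightleftharpoons[\beta q^{j}]{q^{j+2}}Z_{j+1}+A_2&&(j\ge0),\label{eq:step}\\
Z_i+Z_j&\xrightleftharpoons[\nu q^{2j}]{1}Z_i+A_2&&(i,j\ge0,\ j\ge i-1).\label{eq:kill}
\end{align}
The forward rate constant is written above the arrows.

This is a toric collision system. Conditions (1) and (2) are clear. Detailed balance holds at
\begin{equation}\label{eq:ladderpi}
a_1=\beta w,\qquad a_2=w,\qquad z_j=\nu q^{2j}w,
\end{equation}
where $w$ normalizes the mass. For (4), the reactions \eqref{eq:kill} give $\varphi(Z_j)=\varphi(A_2)$, and then \eqref{eq:step} gives $\varphi(A_1)=\varphi(A_2)$. There is a single linkage class, because every complex equals or is adjacent to some $Z_i+A_2$, and $Z_i+Z_{i+1}$ is adjacent to both $Z_i+A_2$ and $Z_{i+1}+A_2$. Every state with $z=0$ is a steady state.

\begin{theorem}\label{th:ladder}
Consider $\cL(\frac12,1,1)$ and a point $p=(p_1,p_2,0,0,\dots)\in\Delta$ with $p_1>100p_2$. For every $\eps>0$ there is $\delta>0$ with the following property. Every solution in $\Delta$ with $\|x(0)-p\|<\delta$ stays within $\eps$ of $p$ and converges in $\ell^1$ to a steady state with $z=0$.

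In particular, the Global Attractor Conjecture is false for toric collision systems, even with a single linkage class.
\end{theorem}

The mechanism resembles the washout of a population from a river \cite{SG}. An excess of the fuel $A_1$ drives the molecules $Z_j$ up the ladder, as in a supersaturated Becker--D\"oring chain \cite{BCP}. High on the ladder they hardly reproduce, but they still destroy each other. They die out before they have used up the fuel.

Before proving the theorem we record some estimates for general parameters. Put
\[
m=\sum_jz_j,\qquad P=\sum_jq^jz_j,\qquad N=\sum_jq^{2j}z_j.
\]
Then $N\le P\le m$, and $P^2\le mN$ by the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:moments}
When all concentrations lie in $[0,1]$, the reactions \eqref{eq:step} and \eqref{eq:kill} give
\begin{gather}
|\dot a_1|\le P/q,\qquad -m^2\le\dot m\le-\frac{m^2}2+\frac{\nu P}{q^2(1-q^2)},\label{eq:m}\\
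\dot P\le-\Bigl[(1-q)\bigl(q^2a_1-\beta q^{-2}a_2\bigr)-\frac{\nu a_2}{q^3(1-q^3)}\Bigr]N.\label{eq:P}
\end{gather}
\end{lemma}

\begin{proof}
The total forward and backward fluxes of \eqref{eq:step} are each at most $P/q$. These reactions do not change $m$. Their contribution to $\dot P$ is
\[
\sum_j(q^{j+1}-q^j)\bigl(q^{j+2}a_1z_j-\beta q^ja_2z_{j+1}\bigr)\le-(1-q)\bigl(q^2a_1-\beta q^{-2}a_2\bigr)N.
\]
The forward reactions \eqref{eq:kill} decrease $P$, and their total flux $\sum_{j\ge i-1}z_iz_j$ lies between $m^2/2$ and $m^2$. The backward reactions add $\nu a_2\sum_iz_i\sum_{j\ge i-1}q^{2j}$ to $\dot m$, and they add $\nu a_2\sum_iz_i\sum_{j\ge i-1}q^{3j}$ to $\dot P$. It remains to sum the geometric series.
\end{proof}

For $\cL(\frac12,1,1)$ the upper bounds become
\begin{equation}\label{eq:half}
\dot m\le-\tfrac12m^2+\tfrac{16}3P,\qquad\dot P\le-\bigl(\tfrac18a_1-\tfrac{78}7a_2\bigr)N.
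\end{equation}
The next lemma turns inequalities of this kind into a Lyapunov function. We state it in a form that also covers Section \ref{sec:rings}.

\begin{lemma}\label{lem:washout}
Let $0<c\le\frac12$. Let $m,P,N,M,u$ be nonnegative continuous functions on an interval $[T,T')$, with $M,u$ of class $C^1$ and $0<M\le u\le2$. Suppose that
\[
P^2\le mN,\qquad\dot M\le-cN,\qquad\dot u\le-c(m^2+M)+7P.
\]
Then, for $T\le t<T'$,
\[
u(t)+\int_T^t(m^2+M)\le50\,c^{-3}\sqrt{u(T)}.
\]
\end{lemma}

\begin{proof}
Two applications of the inequality of arithmetic and geometric means give
\[
7P\le7\,(m^2M)^{1/4}\Bigl(\frac N{\sqrt M}\Bigr)^{1/2}\le\frac c2(m^2+M)+\frac{49}{4c}\frac N{\sqrt M}.
\]
The derivative of $\sqrt M$ is at most $-cN/(2\sqrt M)$. Therefore $\Phi=u+\frac{49}{2c^2}\sqrt M$ satisfies $\dot\Phi\le-\frac c2(m^2+M)$. Integrate, and note that $\frac2c\Phi(T)\le50c^{-3}\sqrt{u(T)}$.
\end{proof}

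\begin{proof}[Proof of Theorem \ref{th:ladder}]
Decrease $\eps$ so that $a_1-100a_2\ge8c$ within distance $\eps$ of $p$, for some $c\in(0,\frac18]$. If $m(0)=0$ the solution is constant. Otherwise $P>0$ at all times. As long as $\|x-p\|<\eps$, the inequalities \eqref{eq:half} show that Lemma \ref{lem:washout} applies with $M=P$ and $u=m$. Since $|\dot a_1|\le2P$ and $a_2=1-a_1-m$, we obtain
\[
\|x(t)-p\|\le2|a_1(t)-p_1|+2m(t)\le2\delta+200\,c^{-3}\sqrt\delta.
\]
For small $\delta$ this is less than $\eps/2$, so the estimate holds for all $t$. Then $\dot a_1$ is integrable, and $a_1$ converges. The function $m$ is Lipschitz and square integrable, so $m\to0$.

Finally, the ball of radius $\delta$ contains the positive states $(1-s)p+s\pi$ for small $s>0$, and these have finite free energy.
\end{proof}

\section{Stable equilibria which are not attracting}\label{sec:local}

By \eqref{eq:pinsker}, a solution with small initial free energy stays close to $\pi$. In finite dimension it then stays away from the boundary, and this is how local asymptotic stability is proved. In infinite dimension boundary states accumulate at $\pi$, and the conclusion can fail.

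\begin{theorem}\label{th:local}
There is a toric collision system with the following property. For every $\eps>0$ there is a positive state $x(0)\in\Delta$ which differs from $\pi$ in only two coordinates, satisfies $\sup_i|x_i(0)/\pi_i-1|<\eps$, and has $\pi\notin\omega(x)$.
\end{theorem}

\begin{proof}
For each $n\ge1$ put $\delta=1/n$ and $\beta=2^{-n}$. Choose $q<1$ so close to $1$ that
\[
\theta\coloneqq q^2(1+\delta/2)-q^{-2}(1+\delta/4)>0,
\]
and put $c=(1-q)\beta\theta/6$. Then choose $\nu>0$ so small that
\begin{equation}\label{eq:nu}
\nu\le\beta q^2(1-q^2),\qquad\nu\le cq^3(1-q^3),\qquad\frac{50}{qc^3}\sqrt{\frac\nu{1-q^2}}<\frac{\delta\beta}6.
\end{equation}
Take the union over $n$ of the ladders $\cL(q,\beta,\nu)$, where the species $A_2$ is shared and all other species are distinct. The formulas \eqref{eq:ladderpi}, with a common $w$, give a detailed balanced state. By the first condition in \eqref{eq:nu}, it has mass one for some $w\in[\frac13,\frac12]$, and $\kappa\le2$. Condition (4) is inherited from the ladders. So the union is a toric collision system.

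Fix $n\ge9$ with $1/n<\eps$. From now on $a_1,m,P,N$ refer to the $n$-th ladder. Lemma \ref{lem:moments} holds for them, since they are not changed by the reactions of the other ladders. Start from $\pi$ and move the mass $\delta\beta w$ from $A_2$ to $A_1$. The relative change of each coordinate is at most $\delta$, and
\[
H(x(0))\le\sum_i\frac{(x_i(0)-\pi_i)^2}{\pi_i}=\delta^2\beta w+\delta^2\beta^2w\le\delta^2\beta.
\]
By \eqref{eq:pinsker}, $a_2(t)\le w+\delta/16\le(1+\delta/4)w$ for all $t$.

As long as $a_1>(1+\delta/2)\beta w$, the bracket in \eqref{eq:P} is at least $(1-q)\beta w\theta-c\ge c$. Also $\dot m\le-m^2/2+P$. Apply Lemma \ref{lem:washout} with $M=P$ and $u=m$, and use $m(0)\le\nu/(1-q^2)$. By \eqref{eq:m} and \eqref{eq:nu}, the total variation of $a_1$ is bounded by a constant smaller than $\delta\beta w/2$. Since $a_1(0)=(1+\delta)\beta w$, the inequality $a_1>(1+\delta/2)\beta w$ holds forever. Hence $\pi\notin\omega(x)$.
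\end{proof}

\section{Rings on a ladder}\label{sec:rings}

The ladder removes catalysts that are fed into it, although every reaction is reversible. We now attach to it a family of catalytic cycles with longer and longer lifetimes. The initial amounts of these catalysts will serve as a program for the solution.

Fix $d\ge3$. A \emph{direction} is a nonzero vector $v\in\Z^d$ with $\sum_iv_i=0$. For each direction put $L=\|v\|/2$ and fix a decomposition
\[
v=\sum_{l\in\Z/L\Z}g_l,\qquad g_l=e_{\alpha'_l}-e_{\alpha_l},\qquad v_{\alpha_l}<0<v_{\alpha'_l},
\]
where $e_1,\dots,e_d$ is the standard basis. Fix a sequence $v^0,v^1,\dots$ in which every direction occurs infinitely often and $L_n\coloneqq\|v^n\|/2\le2^n$. The last condition can be arranged by inserting copies of $e_1-e_2$.

\begin{definition}
The system $\cU_d$ has \emph{visible} species $A_1,\dots,A_d$, and \emph{hidden} species $Z_n$ and $R_{n,l}$ for $n\ge0$ and $l\in\Z/L_n\Z$. Its reactions are those of $\cL(\frac12,1,1)$ together with
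\begin{align}
R_{n,l}+A_{\alpha_l}&\xrightleftharpoons[1]{1}R_{n,l+1}+A_{\alpha'_l},\label{eq:ring}\\
R_{n,l}+A_1&\xrightleftharpoons[8^{-n}/L_n]{2^{-n}}Z_n+A_2,\label{eq:drain}
\end{align}
where the indices $\alpha_l,\alpha_l'$ are those of $v^n$. For fixed $n$, the reactions \eqref{eq:ring} form the \emph{$n$-th ring}.
\end{definition}

One turn of the $n$-th ring changes the visible species by $v^n$. The system $\cU_d$ is a toric collision system. Indeed $\kappa\le4$, and detailed balance holds at
\begin{equation}\label{eq:pi}
a_i=w,\qquad z_n=4^{-n}w,\qquad r_{n,l}=16^{-n}w/L_n,
\end{equation}
where $w$ normalizes the mass. For (4), the ladder and \eqref{eq:drain} show that $\varphi$ takes one value on $A_1$, $A_2$ and the hidden species. The rings with $v^n=e_i-e_1$ take care of the other species.

We identify vectors $a\in\R^d$ with states whose hidden coordinates vanish, and we put
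\[
\Omega=\Bigl\{a\in\R^d_{>0}:\ \sum_ia_i=1,\ a_1>100a_2\Bigr\}\subset\Delta.
\]
This set is convex. On it $H(a)=\sum_ia_i\log(a_i/w)$, and the derivative of $H$ along a vector $v$ with zero sum is $v\cdot\log a$.

We keep the notation $m,P,N$, with $q=\frac12$, and define
\[
\eta_n=\sum_lr_{n,l},\qquad M=P+2\sum_n2^{-n}\eta_n,\qquad u=m+2\sum_n\eta_n,\qquad B=\sum_n2^n\eta_n.
\]
The quantity $u$ is comparable to the hidden mass. The quantity $B$, which may be infinite, weights each ring by its lifetime. Only \eqref{eq:drain} changes $\eta_n$, so
\begin{equation}\label{eq:eta}
2^n\dot\eta_n=-a_1\eta_n+4^{-n}a_2z_n.
\end{equation}

The contribution of the $n$-th ring to $\dot a$ is $\sum_lr_{n,l}\,b_l(a)$, where
\[
b_l(a)=a_{\alpha_l}g_l-a_{\alpha'_{l-1}}g_{l-1},\qquad\|b_l(a)\|\le2.
\]
The contributions of \eqref{eq:step}, \eqref{eq:kill} and \eqref{eq:drain} to $\dot a$ have norms at most $4P$, $m^2+6P$ and $M+P$ respectively. Together they have norm at most $12(m^2+M)$. Thus
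\begin{equation}\label{eq:speed}
\|\dot a\|\le12(m^2+M)+2\sum_n\eta_n\le25u.
\end{equation}

\begin{lemma}\label{lem:est}
Let $x$ be a positive solution of $\cU_d$ with $a_1-100a_2\ge8c>0$ on $[T,T')$. There is a constant $C$, depending only on $c$, such that for $T\le t<T'$ and every $S\subset\N$,
\begin{gather}
u(t)+\int_T^t(m^2+M)\le C\sqrt{u(T)},\label{eq:est1}\\
\int_T^t\sum_{n\in S}\eta_n\le C\Bigl(\sqrt{u(T)}+\sum_{n\in S}2^n\eta_n(T)\Bigr).\label{eq:est2}
\end{gather}
If $T'=\infty$, then $u\to0$. If in addition $B(T)<\infty$, then $B\to0$ and $x$ converges.
\end{lemma}

\begin{proof}
The rings do not change $M$ or $u$. The reactions \eqref{eq:drain} carry a net flux $D_n=2^{-n}a_1\eta_n-8^{-n}a_2z_n$ from the $n$-th ring to $Z_n$. Their contributions to $\dot M$ and $\dot u$ are respectively
\[
-\sum_n2^{-n}D_n\le a_2N,\qquad-\sum_nD_n\le-\tfrac12a_1(M-P)+P.
\]
Adding \eqref{eq:half}, we get
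\[
\dot M\le-\bigl(\tfrac18a_1-\tfrac{85}7a_2\bigr)N\le-cN,\qquad\dot u\le-\tfrac12m^2-\tfrac12a_1M+7P.
\]
Since $8c\le a_1\le1$, Lemma \ref{lem:washout} gives \eqref{eq:est1}. To obtain \eqref{eq:est2}, integrate \eqref{eq:eta}, sum over $S$, and use $N\le M$.

Let $T'=\infty$. The functions $m^2$ and $M$ are Lipschitz and integrable, so they tend to zero. Hence each $\eta_n$ tends to zero. By \eqref{eq:eta},
\[
2^n\eta_n(t)\le2^n\eta_n(T)+2^{-n}\int_T^\infty M.
\]
Dominated convergence gives $u\to0$, and also $B\to0$ if $B(T)<\infty$. In the latter case $\dot a$ is integrable by \eqref{eq:speed}, \eqref{eq:est1} and \eqref{eq:est2}.
\end{proof}

A ring of small mass acts like a single reaction with reaction vector $v^n$. This is the classical elimination of intermediates present in small amounts; see \cite{GS}. We need it with errors that are uniform on an infinite time interval. For this we use the usual corrector of averaging theory \cite{PS}. For a direction $v$ and $a\in\R_{>0}^d$, consider the Markov generator on $\Z/L\Z$ given by
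\[
(\cG_a\chi)_l=a_{\alpha_l}(\chi_{l+1}-\chi_l)+a_{\alpha'_{l-1}}(\chi_{l-1}-\chi_l).
\]

\begin{lemma}\label{lem:corrector}
For each direction $v$ there are smooth maps $J:\R^d_{>0}\to\R$ and $\chi_l:\R^d_{>0}\to\R^d$ such that
\[
b_l(a)+(\cG_a\chi(a))_l=J(a)\,v\quad\text{for all }l.
\]
Moreover, $J(a)>0$ whenever $v\cdot\log a<0$.
\end{lemma}

\begin{proof}
The generator is irreducible, so its stationary law $\mu(a)$ is positive and smooth in $a$. Stationarity says that the current $J=\mu_la_{\alpha_l}-\mu_{l+1}a_{\alpha'_l}$ does not depend on $l$. Hence $\sum_l\mu_lb_l=J\sum_lg_l=Jv$. The matrix $\cG_a-\mathbf1\mu^{\mathsf T}$ is invertible. Put $\chi=(\cG_a-\mathbf1\mu^{\mathsf T})^{-1}(Jv-b_l)_l$. Applying $\mu^{\mathsf T}$ shows that $\mu^{\mathsf T}\chi=0$, so $\chi$ solves the equation.

If $J\le0$, multiply the inequalities $\mu_la_{\alpha_l}\le\mu_{l+1}a_{\alpha'_l}$ over all $l$. This gives $v\cdot\log a\ge0$.
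\end{proof}

The next lemma says that one ring, loaded with the right amount of catalyst, moves the state along a prescribed segment and then stops. It is essential that $\delta$ does not depend on $n$.

\begin{lemma}\label{lem:move}
Let $p,p'\in\Omega$, where $p'-p$ is a positive multiple of a direction $v$ and $v\cdot\log p'<0$. There is $\Lambda>0$ such that for every $\eps>0$ there is $\delta>0$ with the following property. Suppose that $v^n=v$, and that a positive solution satisfies, at some time $T$,
\begin{equation}\label{eq:ready}
\|a(T)-p\|+u(T)+\sum_{j\ne n}2^j\eta_j(T)+|2^n\eta_n(T)-\Lambda|<\delta.
\end{equation}
Then $\dist(x(t),[p,p'])<\eps$ for all $t\ge T$, and $x$ converges to a point of $\Omega$ at distance less than $\eps$ from $p'$.
\end{lemma}

\begin{proof}
By convexity of $H$ we have $v\cdot\log a<0$ on the segment $[p,p']$, so $J>0$ there. Hence the solution of
\[
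\frac{d\hat a}{d\sigma}=J(\hat a)\,v,\qquad\hat a(0)=p,
\]
runs along the segment and reaches $p'$ at some $\sigma_*>0$. Define $\Lambda=\int_0^{\sigma_*}\hat a_1\,d\sigma$.

Given $\eps$, choose $\theta\in(0,\sigma_*)$ such that $\hat a$ exists and lies in $\Omega$ on $[0,\sigma_*+\theta]$, and such that $\|\hat a(\sigma)-p'\|<\eps/2$ for $|\sigma-\sigma_*|\le\theta$. Let $Q\subset\R^d_{>0}$ be a compact convex neighbourhood of $\hat a([0,\sigma_*+\theta])$ on which $a_1-100a_2\ge8c>0$. The constants in $O(\cdot)$ below depend only on $Q,v,\sigma_*,\theta$. In particular they do not depend on $n$, $T$, $t$ or $\delta<1$.

Put $\sigma(t)=\int_T^t\eta_n$. Let $[T,T')$ be the maximal interval on which $a$ lies in the interior of $Q$ and $\sigma<\sigma_*+\theta$. It is nonempty for small $\delta$. By Lemma \ref{lem:est}, on this interval
\begin{equation}\label{eq:small}
u(t)+\int_T^t\Bigl(m^2+M+\sum_{j\ne n}\eta_j\Bigr)=O(\sqrt\delta).
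\end{equation}
The vector $r=(r_{n,l})_l$ satisfies
\[
\dot r_l=(\cG_a^{\mathsf T}r)_l-2^{-n}a_1r_l+8^{-n}a_2z_n/L,
\]
and the last two terms are $O(M)$. By Lemma \ref{lem:corrector} and \eqref{eq:speed},
\[
\frac d{dt}\Bigl(a+\sum_lr_l\chi_l(a)\Bigr)=\eta_nJ(a)\,v+O\Bigl(m^2+M+\sum_{j\ne n}\eta_j+u\eta_n\Bigr).
\]
Here the term $u\eta_n$ comes from differentiating $\chi_l(a)$. By \eqref{eq:small} and the bound on $\sigma$, the integral of the error is $O(\sqrt\delta)$. Also $\sum_lr_l\chi_l(a)=O(u)=O(\sqrt\delta)$. Therefore
\[
a(t)=p+\int_T^tJ(a)\,v\,d\sigma+O(\sqrt\delta).
\]
Gronwall's lemma in the bounded variable $\sigma$ now gives
\begin{equation}\label{eq:track}
a(t)=\hat a(\sigma(t))+O(\sqrt\delta).
\end{equation}
Next integrate \eqref{eq:eta}. Using \eqref{eq:ready}, \eqref{eq:small}, \eqref{eq:track} and the definition of $\Lambda$, we find
\begin{equation}\label{eq:budget}
\int_{\sigma_*}^{\sigma(t)}\hat a_1\,d\sigma=-2^n\eta_n(t)+O(\sqrt\delta).
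\end{equation}
Since $\hat a_1\ge8c$, it follows that $\sigma(t)\le\sigma_*+O(\sqrt\delta)$. Together with \eqref{eq:track}, this shows that $T'=\infty$ when $\delta$ is small.

As $B(T)<\infty$, Lemma \ref{lem:est} shows that $x$ converges and that $u$ and $\eta_n$ tend to zero. Then \eqref{eq:budget} gives $\sigma(\infty)=\sigma_*+O(\sqrt\delta)$. Both conclusions follow from \eqref{eq:small} and \eqref{eq:track}.
\end{proof}

\section{Following an arbitrary admissible path}\label{sec:main}

We can now state the main result. The system is fixed, and only the initial condition depends on the path.

\begin{theorem}\label{th:main}
Let $\gamma:[0,\infty)\to\Omega$ be an admissible path, and let $\eps:[0,\infty)\to(0,\infty)$ be continuous. There are a positive solution $x$ of $\cU_d$ and an increasing homeomorphism $\tau$ of $[0,\infty)$ such that
\[
\|x(t)-\gamma(\tau(t))\|<\eps(\tau(t))\quad\text{for all }t\ge0,
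\]
and $H(x(0))<H(\gamma(0))+\eps(0)$.
\end{theorem}

The last inequality shows that the motion is not driven by a large hidden store of free energy. Before proving the theorem we replace $\gamma$ by a strictly descending polygon.

\begin{lemma}\label{lem:polygon}
There are numbers $0=s_0<s_1<\cdots$ tending to infinity and points $p^k\in\Omega$ such that $H(p^0)<H(\gamma(0))+\eps(0)/2$ and, for all $k\ge0$,
\begin{gather}
(p^{k+1}-p^k)\cdot\log p^{k+1}<0,\label{eq:descent}\\
\|p-\gamma(s)\|<\eps(s)\quad\text{for }p\in[p^k,p^{k+1}],\ s\in[s_k,s_{k+1}].\label{eq:near}
\end{gather}
\end{lemma}

\begin{proof}
Since $a_1\ne a_2$ on $\Omega$, the function $H$ has no critical point there. So every point has arbitrarily small open neighbourhoods in $\Omega$ that are convex in a smooth chart having $H$ as one coordinate. Call these \emph{boxes}.

Let $o,o'$ be points of a box with $H(o)>H(o')$. The straight segment between them in the chart is a smooth arc $\zeta$ on which $\dot\zeta\cdot\log\zeta$ is a negative constant. A sufficiently fine polygon inscribed in this arc lies in the box, and its consecutive vertices satisfy \eqref{eq:descent}.

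By compactness of bounded intervals, there are times $0=t_0<t_1<\cdots$ tending to infinity and boxes $O_i\supset\gamma([t_i,t_{i+1}])$ of diameter less than $\min_{[t_i,t_{i+1}]}\eps$. Put $O_{-1}=O_0$. Since $H$ is an open map on $\Omega$, we can choose $o_i\in O_{i-1}\cap O_i$ with
\[
H(o_i)=H(\gamma(t_i))+\delta_i,\qquad\eps(0)/2>\delta_0>\delta_1>\dots>0.
\]
Then $H(o_i)$ is strictly decreasing, because $\gamma$ is admissible. Join $o_i$ to $o_{i+1}$ by a polygon in $O_i$ as above, and divide $[t_i,t_{i+1}]$ into as many intervals as this polygon has edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $s_k$ and $p^k$ from Lemma \ref{lem:polygon}. Choose $\rho_0>\rho_1>\dots>0$ so small that:
\begin{itemize}
\item $3\rho_0$ is less than the first coordinate of $p^0$;
\item \eqref{eq:near} remains true when $3\rho_k$ is added to its left side;
\item $(p^{k+1}-p)\cdot\log p^{k+1}<0$ whenever $\|p-p^k\|\le\rho_k$.
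\end{itemize}

Call a solution \emph{tame} if it is positive, if $H$ and $B$ are finite at time zero, and if it converges to a point of $\Omega$. By \eqref{eq:eta}, every solution satisfies
\begin{equation}\label{eq:crude}
e^{-2^{-j}t}\,2^j\eta_j(0)\le2^j\eta_j(t)\le2^j\eta_j(0)+4^{-j}t.
\end{equation}
So along a tame solution $B$ stays finite, and Lemma \ref{lem:est} gives $B\to0$.

We construct tame solutions $x^k$ and times $0=T_0<T_1<\cdots$, with $T_k\ge k$, such that:
\begin{enumerate}
\item[(i)] $\|x^k(t)-p^k\|<\rho_k$ for $t\ge T_k$;
\item[(ii)] $\|x^{k+1}(t)-x^k(t)\|<2^{-k}\rho_k$ for $t\le T_k$;
\item[(iii)] $\dist(x^{k+1}(t),[p^k,p^{k+1}])<2\rho_k$ for $t\ge T_k$;
\item[(iv)] $H(x^{k+1}(0))\le H(x^k(0))+2^{-k-2}\eps(0)$, and $x^{k+1}(0)$ is obtained from $x^k(0)$ by moving mass from $A_1$ to one hidden species.
\end{enumerate}

\emph{The first solution.} Put $x^0(0)=(1-\delta)p^0+\delta\pi$. By \eqref{eq:pi}, both $u(0)$ and $B(0)$ are $O(\delta)$. Fix a neighbourhood of $p^0$ on which $a_1-100a_2$ is bounded below by a positive constant. As long as the solution stays there, \eqref{eq:speed} and Lemma \ref{lem:est} give $\|x^0(t)-p^0\|=O(\sqrt\delta)$, uniformly in $t$. For small $\delta$ it therefore never leaves, it is tame, and it satisfies (i).

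\emph{The inductive step.} Let $p\in\Omega$ be the limit of $x^k$, so that $\|p-p^k\|\le\rho_k$. The positive multiples of directions are dense among the vectors with zero sum. Hence there is $p'\in\Omega$ such that $p'-p$ is a positive multiple of a direction $v$, and
\[
\|p'-p^{k+1}\|<\rho_{k+1}/2,\qquad v\cdot\log p'<0.
\]
Let $\Lambda$ and $\delta$ be given by Lemma \ref{lem:move} for the accuracy $\rho_{k+1}/2$. Choose $T\ge T_k$ so large that $x^k$ satisfies
\[
\|a(T)-p\|+u(T)+B(T)<\delta/2.
\]

For large $n$ with $v^n=v$, modify $x^k(0)$ by moving the mass $2^{-n}\Lambda$ from $A_1$ to $R_{n,0}$. Let $\tilde x^{n}$ be the resulting positive solution. We keep $T$ fixed, let $n\to\infty$ through these indices, and make four observations.

First, $\tilde x^n\to x^k$ uniformly on $[0,T]$, by Proposition \ref{prop:basic}(a).

Second, for $\tilde x^n$ we have $2^n\eta_n(0)\to\Lambda$, because $B(0)$ is finite for $x^k$. Hence $2^n\eta_n(T)\to\Lambda$ by \eqref{eq:crude}.

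Third, the sum $\sum_{j\ne n}2^j\eta_j(T)$ for $\tilde x^n$ tends to the value of $B(T)$ for $x^k$. Indeed each term converges, and \eqref{eq:crude} gives a summable bound that does not depend on $n$.

Fourth, $H(\tilde x^n(0))\to H(x^k(0))$. Indeed the term of $A_1$ converges. The old and new concentrations of $R_{n,0}$ are $O(2^{-n})$, and its equilibrium concentration is at least $32^{-n}w$. So its old and new terms in $H$ are $O(n2^{-n})$.

Consequently, for large $n$, the solution $x^{k+1}\coloneqq\tilde x^n$ satisfies \eqref{eq:ready} and (iv), and it lies within $2^{-k}\rho_k$ of $x^k$ on $[0,T]$. This gives (ii), and together with (i) it gives (iii) on $[T_k,T]$. For $t\ge T$, property (iii) follows from Lemma \ref{lem:move}, since every point of $[p,p']$ is within $\rho_k$ of $[p^k,p^{k+1}]$. The same lemma shows that $x^{k+1}$ is tame, and that its limit is at distance less than $\rho_{k+1}$ from $p^{k+1}$. So (i) holds for $k+1$ when $T_{k+1}$ is large.

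\emph{The limit.} By (ii), the states $x^k(0)$ converge to some $x(0)\in\Delta$ with $\|x(0)-p^0\|<3\rho_0$. So its $A_1$-coordinate is positive. Its other coordinates are positive by (iv). By (iv) and lower semicontinuity,
\[
H(x(0))\le H(x^0(0))+\eps(0)/2.
\]
By convexity, $H(x^0(0))\le H(p^0)<H(\gamma(0))+\eps(0)/2$. This gives the bound on the free energy.

The solution $x$ starting at $x(0)$ is the locally uniform limit of the $x^k$. For $t\in[T_k,T_{k+1}]$, properties (ii) and (iii) give
\[
\dist(x(t),[p^k,p^{k+1}])<2\rho_k+\sum_{j>k}2^{-j}\rho_j\le3\rho_k.
\]
Let $\tau$ be the piecewise linear map with $\tau(T_k)=s_k$. The choice of $\rho_k$ finishes the proof.
\end{proof}

We can now determine all $\omega$-limit sets that lie in $\Omega$.

\begin{theorem}\label{th:omega}
Let $K\subset\Omega$ be nonempty and compact. Then $K=\omega(x)$ for some positive solution $x$ of $\cU_d$ with finite free energy if and only if $K$ is connected and $H$ is constant on $K$. In particular, $\cU_d$ has positive solutions of finite free energy that do not converge.
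\end{theorem}

\begin{proof}
Suppose that $K$ is connected and lies in a level set $\Sigma$ of $H$ in $\Omega$. The set $\Sigma$ is a manifold of dimension $d-2\ge1$. For $j\ge1$, let $V_j$ be the component of $\{p\in\Sigma:\dist(p,K)<1/j\}$ that contains $K$. It is path connected. On $[j-1,j]$ let $\gamma$ be a loop in $V_j$, based at a fixed point of $K$, that visits a finite $1/j$-dense subset of $K$. Theorem \ref{th:main} with $\eps(s)=e^{-s}$ gives a solution with $\omega(x)=K$. Taking for $K$ an arc in $\Sigma$ proves the last assertion.

Conversely, let $\omega(x)=K$. By Proposition \ref{prop:basic}, $K$ is connected, $\dist(x(t),K)\to0$, and $H(x(t))$ has a limit. It suffices to show that the hidden part of $H(x(t))$ tends to zero. Then $\sum_ia_i\log(a_i/w)$ has a limit, which is the value of $H$ at every point of $K$.

Lemma \ref{lem:est} applies from some time on, so $u\to0$ and $\int_0^\infty P<\infty$. Give the species $Z_n$ and $R_{n,l}$ the \emph{level} $n$, and write $\lambda_i$ for the level of a hidden species $i$. In the rest of the proof, sums over $i$ run over the hidden species. By \eqref{eq:pi},
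\[
\pi_i\ge32^{-\lambda_i}w,\qquad\sum_i2^{\lambda_i}\pi_i<\infty.
\]
Young's inequality $x_i\lambda_i\log2\le x_i\log(x_i/\pi_i)-x_i+2^{\lambda_i}\pi_i$ then shows that $\sum_i\lambda_ix_i(0)<\infty$.

Put $Y_n=\sum_i(\lambda_i-n)_+x_i$. Only the forward reactions \eqref{eq:step} and the backward reactions \eqref{eq:kill} increase $Y_n$. Their total contribution is at most
\[
\sum_{j\ge n}2^{-j}z_j+\sum_jz_j\sum_{j'\ge\max(j-1,n)}j'4^{-j'}\le5\sum_j2^{-\max(j,n)}z_j.
\]
The same bound holds for the bounded weights $\min\{(\lambda_i-n)_+,n'\}$, for which we may differentiate. Integrating and letting $n'\to\infty$, we obtain
\[
\sup_{t\ge0}Y_n(t)\le Y_n(0)+5\int_0^\infty\sum_j2^{-\max(j,n)}z_j\,dt.
\]
The integrand is at most $P$, so the right side tends to zero as $n\to\infty$. Since $\sum_i\lambda_ix_i\le nu+Y_n$ for every $n$, it follows that $\sum_i\lambda_ix_i(t)\to0$. The hidden mass $X=\sum_ix_i$ also tends to zero, and
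\[
X\log X\le\sum_ix_i\log(x_i/\pi_i)\le\sum_ix_i\bigl(\lambda_i\log32-\log w\bigr).
\]
Both bounds tend to zero.
\end{proof}

If two of the visible species are not observed, then even the restriction imposed by the free energy disappears.

\begin{corollary}\label{cor:any}
Let $n\ge1$, and let $\zeta:[0,\infty)\to\R^n$ be bounded and continuous, for instance a bounded forward orbit of an ordinary differential equation. There are an affine map $\Theta$ of $\R^n$, a positive solution of $\cU_{n+2}$ with finite free energy, and an increasing homeomorphism $\tau$ of $[0,\infty)$ such that
\[
\bigl\|\Theta\bigl(a_3(t),\dots,a_{n+2}(t)\bigr)-\zeta(\tau(t))\bigr\|<e^{-\tau(t)}\quad\text{for all }t\ge0.
\]
\end{corollary}

\begin{proof}
Fix $p\in\Omega$ and put $\bar p=(p_3,\dots,p_{n+2})$. Since $\log p_1\ne\log p_2$, the implicit function theorem shows that $a_3,\dots,a_{n+2}$ are local coordinates near $p$ on the level set of $H$ in $\Omega$. For small $\theta>0$, the path $\bar p+\theta\zeta$ therefore lifts to a path $\gamma$ in this level set. Apply Theorem \ref{th:main} with $\eps(s)=\theta e^{-s}$, and put $\Theta(\xi)=(\xi-\bar p)/\theta$.
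\end{proof}

\begin{remark}
The change of time cannot be omitted. By Proposition \ref{prop:basic}, every $\omega$-limit point is a steady state, so the speed of the solution tends to zero. Note also that in our examples many pairs of species do not react. We make no claim about the physical collision kernels of gas dynamics.
\end{remark}

\section{A global attractor theorem for infinitely many reactions}\label{sec:finite}

In this section we show that infinitely many species are needed for the preceding examples.

\begin{theorem}\label{th:finite}
\leavevmode
\begin{enumerate}
\item[(a)] In a toric collision system, let $x$ be a positive solution with finite free energy. Then either $x$ converges to $\pi$, or infinitely many species fail to persist.
\item[(b)] Consider a complex balanced system with finitely many species and countably many reactions. Suppose that
\[
\sum_{y\to y'}k_{y\to y'}R^{\|y\|}\|y'-y\|<\infty\quad\text{for every }R>0.
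\]
Then every positive solution converges to the unique positive steady state in its stoichiometric compatibility class.
\end{enumerate}
\end{theorem}

We use the following result, which is \cite[Lemma 2.1 and Corollary 2.2]{OAI} for the cube $[0,1]^n$. We write $h^p=(h^{p_1},\dots,h^{p_n})$.

\begin{lemma}[\cite{OAI}]\label{lem:OAI}
Let $\mathcal E:[0,1]^n\to(0,\infty)$ be any function. There are $h_0>0$, finitely many slopes $s^\lambda\in[0,1]^n$ that do not depend on $h$, and real offsets $c_\lambda(h)$ with the following property. If $0<h<h_0$ and $p\in[0,1]^n$, then every index $\lambda$ that minimizes $s^\lambda\cdot h^p+c_\lambda(h)$ satisfies $\|p-s^\lambda\|_\infty<\mathcal E(s^\lambda)$.
\end{lemma}

The next proof follows the trapping argument of \cite{OAI}. There the tolerance $\mathcal E$ is chosen to control the order of all pairs of complexes, which is impossible for an infinite network. We compare instead all the harmful reactions with a single helpful one.

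\begin{proposition}\label{prop:persist}
Let $x$ be a positive solution on $[0,\infty)$ of a weakly reversible system, and let $S\subset I$ be finite and nonempty. Suppose that every species outside $S$ persists, and that $x_i\le R$ for $i\in S$. Write $y_S$ for the restriction of $y$ to $S$, and put
\[
\tilde k_{y\to y'}(t)=k_{y\to y'}R^{\|y_S\|}\prod_{i\notin S}x_i(t)^{y_i}.
\]
If $\sum_{y\to y'}\tilde k_{y\to y'}(t)\,\|y'_S-y_S\|\le C$ for all $t$, then every species in $S$ persists.
\end{proposition}

\begin{proof}
The vector $\xi=x_S/R\in(0,1]^S$ satisfies
\[
R\dot\xi=\sum_{y\to y'}\tilde k_{y\to y'}(t)\,\xi^{y_S}(y'_S-y_S).
\]
Each individual function $\tilde k_{y\to y'}$ has a positive lower bound.

Fix $s\in[0,1]^S$, and call $s\cdot y_S$ the \emph{height} of a complex $y$. Every bounded interval contains only finitely many heights. Suppose that some reaction changes the height, and let $\ell$ be the least height of a source of such a reaction. If $y\to y'$ lowers the height, consider a path from $y'$ back to $y$. Its first reaction that changes the height has a source strictly lower than $y$. So there is $g>0$ such that every lowering reaction has a source of height at least $\ell+g$. In particular, there is a raising reaction whose source $y^*$ has height $\ell$.

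Choose $\mathcal E(s)\le\frac12$ with $\mathcal E(s)\le s_i/2$ whenever $s_i>0$. If some reaction changes the height, choose it also so small that $p\in[0,1]^S$ and $\|p-s\|_\infty<\mathcal E(s)$ imply
\[
p\cdot y^*_S\le\ell+g/3,\qquad p_i\ge\frac{\ell+2g/3}{\ell+g}\,s_i\quad(i\in S).
\]
If $\xi=h^p$ for such a $p$ and $0<h<1$, then
\[
R\,s\cdot\dot\xi\ge c\,h^{\ell+g/3}-C\,h^{\ell+2g/3},
\]
where $c>0$ depends on $s$ but not on $t$, $p$ or $h$. This is nonnegative for small $h$. If no reaction changes the height, then $s\cdot\dot\xi=0$.

Apply Lemma \ref{lem:OAI} and put $\Psi(\xi)=\min_\lambda(s^\lambda\cdot\xi+c_\lambda(h))$. The right derivative of $\Psi(\xi(t))$ is the minimum of $s^\lambda\cdot\dot\xi$ over the minimizing indices. There are finitely many slopes. Hence, for small $h$, the function $\Psi(\xi(t))$ is nondecreasing as long as $\xi(t)\in[h,1]^S$.

Write $\xi(t)=h^{p(t)}$. Then $p(0)\to0$ as $h\to0$. A minimizing slope with $s_i>0$ forces $p_i>s_i/2$. So for small $h$ an index that minimizes at time zero has slope $0$. Its affine function is constant and $\Psi$ cannot decrease, so this index remains minimizing while $\xi(t)\in[h,1]^S$. During that time $\|p(t)\|_\infty<\mathcal E(0)\le\frac12$, that is, $\xi_i(t)>\sqrt h$ for all $i\in S$. Therefore $\xi$ never leaves $[h,1]^S$.
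\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
(a) Let $S$ be the set of species that do not persist, and suppose that it is finite and nonempty. With $R=1$ we have $\sum\tilde k_{y\to y'}(t)\le\kappa(|S|+1)^2$ and $\|y'-y\|\le4$. So Proposition \ref{prop:persist} gives a contradiction. If $S$ is empty, every point of $\omega(x)$ is positive, and Proposition \ref{prop:basic} gives $x(t)\to\pi$.

(b) The hypothesis makes $F$ an entire function, and $F_i\ge-Cx_i$ on each bounded part of the orthant. So bounded solutions that start positive stay positive. Let the system be complex balanced at $\pi$. The total flux $\sum k_{y\to y'}\pi^y$ is finite. Given a reaction $y\to y'$, the set of complexes reachable from $y'$ has no outflow. By complex balance it has no inflow, so it contains $y$. Thus the network is weakly reversible.

The computation of Horn and Jackson remains valid, since all the series converge absolutely. With $\psi=\log x-\log\pi$, the derivative of $\sum_i(x_i\psi_i-x_i+\pi_i)$ along a solution is
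\[
\sum_{y\to y'}k_{y\to y'}\pi^ye^{\psi\cdot y}\,\psi\cdot(y'-y)\le\sum_{y\to y'}k_{y\to y'}\pi^y\bigl(e^{\psi\cdot y'}-e^{\psi\cdot y}\bigr)=0.
\]
Equality holds only if $\psi$ is orthogonal to all reaction vectors. Hence positive solutions are bounded and global, and the positive steady states are exactly the points where this orthogonality holds. Two such points $x,\tilde x$ in one class satisfy $(x-\tilde x)\cdot(\log x-\log\tilde x)=0$, so they coincide.

By Proposition \ref{prop:persist} with $S=I$, a positive solution stays in a compact subset of the open orthant. LaSalle's invariance principle finishes the proof.
\end{proof}

\end{document}
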